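\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\def\BA{{\mathbb A}}
\def\BG{{\mathbb G}}
\def\BK{{\mathbb K}}
\def\BP{{\mathbb P}}
\def\BQ{{\mathbb Q}}
\def\BZ{{\mathbb Z}}
\def\CV{\mathcal{V}}
\def\fg{\mathfrak{g}}

\title[Flexibility in positive characteristic]{Flexibility of affine spherical varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M27, 14R20; Secondary 14L30, 14G17.}
\keywords{Spherical variety, flexible variety, additive group action, Frobenius kernel.}

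\begin{document}

\begin{abstract}
In characteristic zero, Shafarevich proved that an affine spherical variety whose invertible functions are constant is flexible. We prove this in every characteristic $p\geq 5$, for quasiaffine varieties and with no normality or separability assumptions. We also show that it is false in characteristic~$2$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\BK$ of characteristic $p\geq0$. Varieties are irreducible. A \emph{$\BG_a$-subgroup} of $\Aut(X)$ is the image of a non-trivial action of the additive group on $X$, and $\SAut(X)$ is the group that these subgroups generate. We call $X$ \emph{flexible} if its smooth locus $X^{reg}$ is a single $\SAut(X)$-orbit. For affine $X$ and $p=0$, this agrees with the definition by tangent vectors \cite{AFKKZ}. For $p>0$, the tangent condition fails even on toric surfaces; see Example~\ref{tangent}.

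Let $G$ be a connected reductive group with a Borel subgroup $B$. A normal $G$-variety with an open $B$-orbit is called \emph{spherical}. Suppose first that $p=0$ and that all invertible functions are constant. Then flexibility was proved for affine toric varieties in \cite{AKZ}, for normal affine horospherical varieties with an open orbit in \cite{GS}, and for all affine spherical varieties by Shafarevich \cite[Theorem~2]{Sh}. By the work of Avdeev and Zhgoon \cite{AZ}, the result extends to non-normal quasiaffine varieties \cite[Theorem~6]{Sh}. Timashev and Zhgoon \cite{TZ} treated non-closed fields. All these papers assume characteristic zero. Our main result removes this assumption, apart from two primes.

\begin{theorem}\label{main}
Suppose that $p\neq2,3$. Let $X$ be a quasiaffine $G$-variety, not necessarily normal, with an open $B$-orbit. Then $X$ is flexible if and only if $\BK[X^{reg}]^\times=\BK^\times$. In particular, an affine spherical variety with $\BK[X]^\times=\BK^\times$ is flexible.
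\end{theorem}

Stabilizers may be non-reduced, and the bound on $p$ depends on neither $G$ nor $X$. Without the condition on invertible functions we obtain an extension of \cite[Theorem~3]{Sh}.

\begin{theorem}\label{trans}
For $p$ and $X$ as in Theorem~\ref{main}, the group generated by $\SAut(X)$ and the image of $G$ is transitive on $X^{reg}$.
\end{theorem}

Some restriction on $p$ is necessary in both theorems. We do not settle the case $p=3$.

\begin{theorem}\label{two}
For $p=2$, there is a smooth affine spherical threefold $X$ with $\BK[X]^\times=\BK^\times$ that contains an $\Aut(X)$-invariant prime divisor.
\end{theorem}

Let $Y$ be a $G$-orbit in a spherical variety $X$. Its \emph{chart} $X_{Y,B}$ is the complement of all $B$-invariant prime divisors that do not contain $Y$. As in \cite{Sh}, we construct $\BG_a$-actions on charts and extend them to $X$. The main work lies in the following statement.

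\begin{theorem}\label{chart}
Suppose that $p\geq5$. Let $X$ be a spherical variety and $Y\subseteq X^{reg}$ a $G$-orbit. Then there is an isomorphism of varieties $X_{Y,B}\simeq\BA^a\times\BG_m^r$ that takes every smooth $B$-invariant prime divisor of $X_{Y,B}$ to the zero set of a coordinate of $\BA^a$.
\end{theorem}

For $p=0$, charts are described by the Local Structure Theorem \cite{BLV} and Luna's slice theorem. Both tools fail in general for $p>0$. Knop \cite{Kn93} proved a local structure theorem up to finite morphisms, and Tange \cite{Ta} obtained the usual form for toroidal embeddings of certain homogeneous spaces.

Here is an outline of the proof. In Section~\ref{SecRed} we divide out unipotent radicals that act freely and Frobenius kernels that act trivially, and we make $Y$ projective. In the remaining case, the Lie algebra of each simple factor of $G$ acts trivially on $Y$ but not on its normal bundle $N$. In Section~\ref{SecLin} we combine this with Knop's theorem on the angles between spherical roots and identify the chart with an open subset of $N$. The last two sections contain the proofs of Theorems~\ref{main}--\ref{two}.

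\section{Spherical varieties}\label{SecSph}

Theorems~\ref{main} and~\ref{trans} are known for $p=0$, so we assume $p\geq5$ unless stated otherwise.

Passing to a central cover, we write $G=G'\times C$, where $C$ is a torus and $G'$ is a product of simply connected simple groups $G^i$ with Lie algebras $\fg^i$. Line bundles on normal $G$-varieties are then linearizable. Let $B=TU$ and $B^-=TU^-$ be opposite Borel subgroups, $S$ the set of simple roots, and $\omega_\alpha$ the fundamental weights. We write $U_\beta=\{u_\beta(t)\}$ for the root subgroups and $e_\beta^{(i)},f_\beta^{(i)}\in\Dist(G)$ for the divided powers of the root vectors. A root $\alpha\in S$ defines a minimal parabolic subgroup $P_\alpha\supset B$, a maximal parabolic subgroup $P^\alpha\supseteq B$ with unipotent radical $R_\alpha$, and a homomorphism $a_\alpha\colon U\to U_\alpha\simeq\BG_a$. The $n$th Frobenius kernel of a group $F$ is denoted by $F_n$, and $F_\infty=F$.

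Let $X$ be a spherical variety. A \emph{semi-invariant} is a non-zero $B$-eigenvector. A semi-invariant in $\BK(X)$ is determined up to a scalar by its weight, and these weights form a lattice $M$. Let $\CV$ be the set of $G$-invariant $\BQ$-valued discrete valuations of $\BK(X)$. We also view its elements as linear forms on $M_\BQ$. We call $\varphi\in\BK(X)$ \emph{bounded} if $v(\varphi)\geq0$ for all $v\in\CV$. For an orbit $Y$, we put $X_0=X_{Y,B}$ and $Y_0=Y\cap X_0$.

We use the following known results.

\begin{enumerate}
\item[(F1)] \cite{Kn95}, \cite[Theorem~2.1]{Kn91}. The group $B$ has finitely many orbits in $X$. The chart $X_0$ is affine, $Y_0$ is the open $B$-orbit in $Y$, and $Y$ is the only closed orbit in $GX_0$.

\item[(F2)] \cite[Sections~2 and~4]{Kn14}. The cone $\{\chi\in M_\BQ\mid v(\chi)\leq0\text{ for all }v\in\CV\}$ is generated by the finite set $\Sigma$ of spherical roots. These are non-negative combinations of simple roots. Distinct spherical roots satisfy $(\sigma,\sigma')\leq0$ for a scalar product invariant under the Weyl group.

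\item[(F3)] \cite{We}. Subgroup schemes $Q\supseteq B$ correspond bijectively to families of \emph{exponents} $n_\alpha\in\BZ_{\geq0}\cup\{\infty\}$, $\alpha\in S$, by the rule
$$Q\cap U^-=\prod_{\beta>0}U_{-\beta,n_\beta},\qquad n_\beta=\min\{n_\alpha\mid\alpha\in\supp\beta\}.$$
By the commutator formula, $Q\cap U^-$ is generated by the $U_{-\alpha,n_\alpha}$ with $\alpha\in S$.

\item[(F4)] Let $F$ be the derived group of a standard Levi subgroup. Let $V(\delta)$ be a simple $F$-module whose highest weight $\delta$ is restricted, that is, has all coefficients less than $p$. Then $V(\delta)$ has the same set of weights as the Weyl module \cite{Pr}. The Frobenius twist $V(\delta)^{[j]}$ is simple under $F_{j+1}$, and only its highest weight vectors are fixed by $(F\cap U)_{j+1}$. Up to a shift of weights, it is a quotient of every $F_{j+1}T$-module generated by a non-zero $(F\cap U)_{j+1}$-fixed vector whose weight on $F$ is $p^j\delta$ modulo $p^{j+1}$; see \cite[II.3 and II.9]{Ja}.
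\end{enumerate}

By Sumihiro's theorem, $GX_0$ has a normal projective equivariant completion. So we may take $X$ projective when we study $X_0$.

\begin{lemma}\label{princ}
If $X$ is affine (resp.\ projective), then $X_0$ is the non-vanishing locus of a semi-invariant regular function (resp.\ section of an ample linearized bundle) $s$. Every non-empty closed $B$-invariant subset of $X_0$ contains $Y_0$.
\end{lemma}

\begin{proof}
Let $X$ be affine. Choose $h\in\BK[X]$ that vanishes on $X\setminus X_0$ but not on $Y$, and $v_0\in\CV$ centered at $\overline Y$. By \cite[Corollary~1.7]{Kn91}, there are $n>0$ and a semi-invariant $s$ with $v_0(s)=0$ whose order along each $B$-invariant prime divisor is at least that of $h^n$. This $s$ is as required. For projective $X$, apply this to a normal affine cone.

For the last assertion we may take $X$ projective. Let $P$ be the reduced stabilizer of $\BK s$. Then $G\times^PX_0$ is the complement of an ample divisor in $X\times G/P$. It is affine and has an open orbit, so it has only one closed orbit. Hence $Y_0$ is the only closed $P$-orbit in $X_0$. If $Z\subseteq X_0$ is non-empty, closed and $B$-invariant, then $PZ$ is closed, so $Z$ meets $Y_0$.
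\end{proof}

In particular, $X_0$ is smooth if $Y\subseteq X^{reg}$. We denote the weight of $s$ by $\lambda_s$. From now until the end of Section~\ref{SecLin}, $X$ is projective.

Let $\sigma\ne0$ be a section of a linearized bundle on $X^{reg}$ and let $v\in\CV$. The map $g\mapsto v(g\sigma/\sigma)$ is a homomorphism $G\to\BQ$ with finite image, so it is zero. Writing a function as a ratio of sections, we obtain
\begin{equation}\label{val}
v(\sigma'/\sigma)\geq0\ \text{ for }\sigma'\in\langle G\sigma\rangle,\qquad v(\xi\varphi)\geq v(\varphi)\ \text{ for }\xi\in\Dist(G).
\end{equation}

Let $\alpha\in S$ and $q=p^j$ with $j\geq0$. An \emph{$(\alpha,q)$-coordinate} is a rational $T$-eigenfunction $x$ of weight $-q\alpha$ such that $u\cdot x=x+a_\alpha(u)^q$ for all $u\in U$. For a $B$-invariant prime divisor $D$, let $s_D$ be the canonical section of $\mathcal O(D)$ on $X^{reg}$, and let $\lambda_D$ be its weight on $G'$.

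\begin{lemma}\label{color}
Suppose that $m=\langle\lambda_D,\alpha^\vee\rangle>0$. Then $m=dq$ with $d\in\{1,2\}$ and $q=p^j$, and the stabilizer scheme of $\BK s_D$ has exponent $j$ at $\alpha$. The function $x_{D,\alpha}=f_\alpha^{(q)}s_D/(d\,s_D)$ is a bounded $(\alpha,q)$-coordinate with polar divisor $D$.
\end{lemma}

\begin{proof}
The polynomial $u_{-\alpha}(t)s_D/s_D=\sum_it^if_\alpha^{(i)}s_D/s_D$ has degree $m$. It is irreducible over $\BK(X)$, because the zero scheme of $u_{-\alpha}(t)s_D$ in $\BA^1\times X^{reg}$ is isomorphic to $\BA^1\times(D\cap X^{reg})$. So it is a separable polynomial in some $t^q$, of degree $d=m/q$.

For general $z\in X$, the set $\{gB\in P_\alpha/B\mid z\in gD\}$ consists of $d$ points of $\BP^1$. It depends $P_\alpha$-equivariantly on $z$. Its $\mathrm{PGL}_2$-orbit therefore contains a dense orbit of a Borel subgroup, and has dimension at most $2$. Thus $d\leq2$.

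Since $f_\alpha^{(i)}s_D=0$ for $0<i<q$, we get $u\cdot f_\alpha^{(q)}s_D=f_\alpha^{(q)}s_D+\binom{m}{q}a_\alpha(u)^qs_D$, and $\binom mq\equiv d\pmod p$. So $x_{D,\alpha}$ is an $(\alpha,q)$-coordinate. It is bounded by \eqref{val}. Being non-constant, it has a pole, which can only be a simple pole along $D$.
\end{proof}

We call $\alpha\in S$ \emph{free for $Y$} if $P_\alpha Y_0\neq Y_0$ and $R_\alpha$ acts on $Y_0$ with trivial stabilizer schemes. The finite slice in the next proof is taken from \cite{Kn93}.

\begin{lemma}\label{cut}
Let $\alpha$ be free for $Y$. Then there are a projective spherical $P^\alpha/R_\alpha$-variety $Z$ and an orbit $Y'\subseteq Z$ with chart $Z_0$ such that $\BK[Z_0]=\BK[X_0]^{R_\alpha}$. The map $X_0\to Z_0$ is a trivial $R_\alpha$-torsor and sends $Y_0$ onto $Y'_0$.
\end{lemma}

\begin{proof}
Put $R=R_\alpha$ and $\mathbb E=\{\ell\in\langle Gs\rangle^*\mid\ell(s)=1\}$. Evaluation gives a $B$-equivariant map $X_0\to\mathbb E$, where the action on $\mathbb E$ is twisted by $\lambda_s$. A regular dominant cocharacter contracts $R$ to the identity and $\mathbb E$ to a point $\ell_0$. Since $P_\alpha$ moves $X_0$, we have $\langle\lambda_s,\beta^\vee\rangle>0$ for all roots $\beta$ of $R$. Hence $R$ maps bijectively onto the closed orbit $R\ell_0$.

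Suitable powers of the root coordinates of $R$ thus extend from $R\ell_0$ to $T$-eigenfunctions on $\mathbb E$. Let $\Omega$ be their zero scheme. The fiber of $R\times\Omega\to\mathbb E$ over $\ell_0$ has one point, so this map is finite by the graded Nakayama lemma. It follows that $\Omega$ is a complete intersection and that the map is flat and surjective. If $\Omega'\subseteq X_0$ is the preimage of $\Omega$, then $R\times\Omega'\to X_0$ is finite, flat and surjective too.

So the action of $R$ restricts to a finite flat groupoid on the affine scheme $\Omega'$. In particular, the stabilizer scheme is finite over $X_0$. The locus where it is non-trivial is closed and $B$-invariant and misses $Y_0$, so it is empty. By \cite[V, Th\'eor\`eme~4.1]{SGA}, $X_0$ is an $R$-torsor over an affine scheme $Z_0$. The torsor is trivial because $R$ is an iterated extension of copies of $\BG_a$.

Let $\mathcal R$ be the section ring of the ample bundle. The normal algebra $\mathcal R^R$ is finitely generated \cite{Gr}. Put $Z=\operatorname{Proj}\mathcal R^R$; then $Z_0=\{s\neq0\}$. The closure of $Y_0/R$ is defined by the $R$-invariants of the ideal of $\overline Y$, so it is the closure of a $P^\alpha/R$-orbit $Y'$. By Lemma~\ref{princ}, every $B$-invariant prime divisor of $Z_0$ contains $Y_0/R$. Hence $Z_0$ is the chart of $Y'$.
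\end{proof}

\section{Reductions}\label{SecRed}

\begin{lemma}\label{perfect}
Let $Y\subseteq X^{reg}$ be an orbit. Suppose that $\fg^i$ acts trivially on $Y$ but not on $X$. Then it acts non-trivially on the normal spaces of $Y$. In particular, $Y$ has codimension at least $2$.
\end{lemma}

\begin{proof}
Let $I\subset\BK[X_0]$ be the ideal of $Y_0$. If the action on the normal spaces is trivial, then $\fg^i$ maps $I^k$ to $I^{k+1}$ for all $k\geq0$. Since $\fg^i=[\fg^i,\fg^i]$, it maps $\BK[X_0]$ to $\bigcap_kI^k=0$, a contradiction. The last assertion holds because a perfect Lie algebra acts trivially on a line.
\end{proof}

\begin{lemma}\label{free}
If $\fg^i$ acts non-trivially on an orbit $Y$, then some simple root of $G^i$ is free for $Y$.
\end{lemma}

\begin{proof}
If $Y$ is projective, then the stabilizer of its $B^-$-fixed point has exponent $0$ at some simple root of $G^i$. This root is free by (F3).

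Otherwise, $Y$ has a normal projective equivariant completion with an orbit $Y'$ of codimension one. By Lemma~\ref{perfect} and induction on dimension, some simple root $\alpha$ of $G^i$ is free for $Y'$. By Lemma~\ref{cut}, $R_\alpha$ acts freely on the chart of $Y'$, which contains $Y_0$. Also, $P_\alpha$ moves a prime divisor in the complement of this chart. That divisor is not $G$-invariant, so it meets $Y$. Hence $P_\alpha Y_0\neq Y_0$.
\end{proof}

Consider the following operations on a triple $(G,X,Y)$ with $Y\subseteq X^{reg}$.
\begin{enumerate}
\item[(R1)] If $G^i$ acts trivially on $X$, delete it.
\item[(R2)] If $\fg^i$ acts trivially on $X$ but $G^i$ does not, replace $G^i$ by $G^i/G^i_1$. The roots and coroots of this factor become $p\alpha$ and $\alpha^\vee/p$.
\item[(R3)] If some root is free for $Y$, pass to the pair $(Z,Y')$ of Lemma~\ref{cut}. Note that $Y'\subseteq Z^{reg}$.
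\end{enumerate}
Any sequence of operations stops: (R1) and (R3) lower the semisimple rank, and (R2) lowers the order of the finite kernel of the action of $G^i$. Call a triple \emph{terminal} if no operation applies. By Lemmas~\ref{perfect} and~\ref{free}, in a terminal triple \emph{every $\fg^i$ acts trivially on $Y$ and non-trivially on its normal spaces}.

\begin{proposition}\label{divisor}
Let $Y$ be an orbit of codimension one, with valuation $v_Y$.
\begin{enumerate}
\item There is a semi-invariant $t\in\BK(X)$ with $v_Y(t)=1$. Every semi-invariant in $\BK(Y)$ is the restriction of a semi-invariant in $\BK(X)$.
\item The stabilizers in $U$ of the points of $Y_0$ are connected.
\item If $\BK(Y)$ contains an $(\alpha,q)$-coordinate, then $\BK(X)$ contains a bounded one.
\item If $-\chi$ is a $T$-weight of $H^1(U,\BK[X_0])$, then there are $\alpha'\in S$ and $j\geq0$ with $\chi-p^j\alpha'\in M$ and $\langle M,\alpha'^\vee\rangle\subseteq p^{j+1}\BZ$.
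\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the length of a sequence of operations leading to a terminal triple. In a terminal triple $G$ is a torus by Lemma~\ref{perfect}, so $X$ is toric and all four assertions hold. Assertions (1) and (2) are unaffected by the operations.

(4) Put $A=\BK[X_0]$. In (R3) for a root $\alpha$, the $R_\alpha$-module $A$ is injective, so $H^1(U,A)=H^1(U/R_\alpha,A^{R_\alpha})$. In (R1) and (R2), let $F$ be $U\cap G^i$ and $U\cap G^i_1$, respectively. There is an exact sequence
$$0\to H^1(U/F,A)\to H^1(U,A)\to(\Hom(F,\BG_a)\otimes A)^U.$$
The induction hypothesis covers the first term. The space $\Hom(F,\BG_a)$ is spanned by the $a_{\alpha'}^{p^j}$, where $\alpha'$ is a simple root of $G^i$, and $j=0$ in (R2). So the weights of the last term lie in the cosets $M-p^j\alpha'$. Moreover, $\langle M,\alpha'^\vee\rangle$ is zero in (R1) and is contained in $p\BZ$ in (R2).

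(3) A coordinate on $Y$ descends through (R1), (R2), and (R3) for a root other than $\alpha$; in (R2) for the factor of $\alpha$, it becomes a $(p\alpha,q/p)$-coordinate. Bounded coordinates pull back to bounded coordinates. It remains to treat (R3) for $\alpha$ itself. Here we find a bounded $(\alpha,1)$-coordinate, whose $q$th power is as required.

Suppose that a semi-invariant $\varphi$ has weight $\chi$ with $m=\langle\chi,\alpha^\vee\rangle$ prime to $p$. Then we take $f_\alpha\varphi/(m\varphi)$, which is bounded by \eqref{val}.

Now let $\langle M,\alpha^\vee\rangle\subseteq p\BZ$. The class of $a_\alpha$ in $H^1(U,A)$ has weight $-\alpha$. Suppose that it is non-zero. Assertion (4) for $Z$ gives $\alpha'\neq\alpha$ with $\alpha-p^j\alpha'\in M$ and $\langle M,\alpha'^\vee\rangle\subseteq p\BZ$. Pairing with $\alpha^\vee$ shows that $j=0$. Then $p$ divides both $2-\langle\alpha',\alpha^\vee\rangle$ and $2-\langle\alpha,\alpha'^\vee\rangle$. One of these numbers is $2$ or $3$, a contradiction.

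So $a_\alpha$ is a coboundary, and $A$ contains an $(\alpha,1)$-coordinate $x$. For $u\in U$ with $a_\alpha(u)=t$, we have $u\cdot f_\alpha x=f_\alpha x-2tx-t^2$. Hence $f_\alpha x+x^2$ is $U$-invariant of weight $-2\alpha$. This weight is not in $M$, so $f_\alpha x=-x^2$. By \eqref{val}, $2v(x)\geq v(x)$ for all $v\in\CV$. Thus $x$ is bounded.
\end{proof}

\begin{lemma}\label{neron}
For a given group $G$, it suffices to prove Theorem~\ref{chart} for projective orbits.
\end{lemma}

\begin{proof}
We use induction on $\dim Y$. If $Y$ is not projective, then $\BK(Y)$ has a $G$-invariant divisorial valuation $w$. Choose sections $\sigma_1,\sigma_2$ of an ample bundle on $X$, non-zero on $Y$, such that $t=\sigma_1/\sigma_2$ satisfies $w(t|_Y)=1$. Replace $X$ by the closure of the graph of the rational map given by $\langle G\sigma_1\rangle+\langle G\sigma_2\rangle$. By \eqref{val} applied to $w$, the function $t$ is now regular at the generic point of the center of $w$.

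Blow up this center repeatedly. These modifications are equivariant and do not change $GX_0$. We apply N\'eron desingularization \cite[Section~4]{Ar}, \cite{St} in the following form. Let $O\subseteq O'$ be discrete valuation rings with a common uniformizer and separable residue extension. Consider an $O'$-point of a flat $O$-scheme of finite type whose generic point lies in the smooth locus. After sufficiently many blow-ups of its reduced center, the scheme is smooth over $O$ at the generic point of the center.

Take $O=\BK[t]_{(t)}$, and let $O'$ be the ring of $w$. Since $dt|_Y\neq0$, the statement applies to $X$ and to the closure of each smooth $B$-invariant prime divisor of $X_0$. So eventually, at the generic point of the center, $X$ is smooth, the strict transforms of these divisors are smooth, and the exceptional divisor is a smooth prime divisor $E$ with equation $t$.

Any other $B$-invariant prime divisor that contains the center but not $Y$ has a local equation $g$ with $0<w(g|_Y)<\infty$. Its strict transform lies in $\{g/t=0\}$. So after further blow-ups there are no such divisors.

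Normalize, and let $Y'$ be the open orbit in the center. Then $\dim Y'<\dim Y$ and $X_0=X_{Y',B}\setminus E$. By Lemma~\ref{princ}, $E$ and the strict transforms above are smooth throughout $X_{Y',B}$. So the theorem for $Y'$ implies the theorem for $Y$.
\end{proof}

\section{Linearization of the chart}\label{SecLin}

In this section $(G,X,Y)$ is terminal and $Y\neq X$ is projective. Let $y\in Y$ be the $B^-$-fixed point. Its stabilizer scheme $Q^-$ has exponents $n_\alpha\geq1$. Let $Q\supseteq B$ have the same exponents, and put
$$H=Q\cap Q^-,\qquad H^+=Q^-\cap U,\qquad H^-=Q\cap U^-.$$
Thus $Y_0=U/H^+$. Let $L$ be the Levi subgroup with simple roots $S_L=\{\alpha\mid n_\alpha=\infty\}$. We have $\langle\lambda_s,\alpha^\vee\rangle>0$ exactly for $\alpha\notin S_L$, so $L$ preserves $X_0$.

Let $A=\BK[X_0]$, let $I$ be the ideal of $Y_0$, and let $v_Y\in\CV$ be the order along $Y$. Denote by $N$ the normal bundle of $Y$ and by $W=N_y^*$ the conormal space. The differential at $y$ is a $\Dist(Q^-)$-equivariant surjection $d\colon I\to W$. We will apply Proposition~\ref{divisor} to the open orbit of the exceptional divisor $\BP(N)$ in the blow-up of $Y$.

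\begin{lemma}\label{count}
Let $J\subseteq S$, and let $l$ be the number of positive roots of $L$ in $\BQ J$. A coset of $\BQ J$ contains at most $1+|J|+l$ weights of $W$, counted with multiplicity.
\end{lemma}

\begin{proof}
By (F1) for the blow-up, $B\cap L$ has finitely many orbits in $\BP(N_y)$. Let $T'\subseteq T$ be the subtorus annihilated by $J$. The $T'$-fixed points in an orbit of the connected solvable group $B\cap L$ form at most one orbit of the centralizer of $T'$. This centralizer has dimension $|J|+l$ modulo $T'$. The weights in a coset define a $T'$-fixed projective subspace, which therefore has dimension at most $|J|+l$.
\end{proof}

So all weights of $W$ have multiplicity one. A line parallel to $\alpha\in S$ contains at most three of them, and at most two if $\alpha\notin S_L$.

The next lemma is a variant of the familiar fact that a dominant weight of a $T$-fixed point lies in the moment polytope.

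\begin{lemma}\label{moment}
Let $\psi\in I$ be a $T$-eigenfunction of $L$-dominant weight $\nu$ with $d\psi\neq0$. Then for some $m>0$ there is a semi-invariant $\varphi\in A$ of weight $m\nu$ such that $v_Y(\varphi)=m$ and $\varphi/\psi^m$ is bounded.
\end{lemma}

\begin{proof}
Replace $s$ by a power so that $\psi s$ is a regular section. Put $E_0=\langle Gs\rangle$ and $E_1=\langle G(\psi s)\rangle$. All sections in $E_1$ vanish on $Y$. For $x\in X_0$, let $\varepsilon_x$ be the functional $\sigma\mapsto(\sigma/s)(x)$ on either space. Choose a weight vector $n\in N_y$ with $d\psi(n)\neq0$, and define $\ell\in E_1^*$ by $\ell(\sigma)=d(\sigma/s)(n)$.

For large $a$, the weight $\lambda=\nu+(a+1)\lambda_s$ is dominant. Let $w_\lambda$ be a highest weight vector of the simple $G$-module with highest weight $\lambda$. The vector $\zeta=\varepsilon_y^{\otimes a}\otimes\ell\otimes w_\lambda$, with its first $a$ factors in $E_0^*$, is non-zero and $T$-fixed. So $B\zeta=U\zeta$ is closed, and hence $G\zeta$ is closed. By geometric reductivity, $\Phi(\zeta)\neq0$ for some homogeneous invariant $\Phi$ of degree $m>0$.

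Put $\varphi(x)=\Phi(\varepsilon_x^{\otimes a}\otimes\varepsilon_x\otimes w_\lambda)$. This function has $B$-weight $m\nu$ and lies in $I^m$. Its term of degree $m$ takes the value $\Phi(\zeta)$ at $n$. Finally, $\varphi/\psi^m$ is a polynomial in elements of $E_0/s$ and $E_1/(\psi s)$, so it is bounded by \eqref{val}.
\end{proof}

Call a semi-invariant $z\in A$ \emph{linear} if $v_Y(z)=1$. Since $Y_0$ is a $B$-orbit, $dz$ is then a non-zero $H^+$-fixed weight vector.

\begin{lemma}\label{gener}
The vectors $dz$ with $z$ linear generate $W$ as an $H$-module. For every $i$, there is a linear $z$ whose weight on $G^i$ is not divisible by $p$. No $G^i$ has type $E_8$.
\end{lemma}

\begin{proof}
An $H^+$-fixed vector in $W$ of weight $\gamma$ extends to a semi-invariant on $N|_{Y_0}$ that is linear on the fibers. By Proposition~\ref{divisor}(1), there is a semi-invariant $z\in\BK(X)$ of weight $\gamma$ with $v_Y(z)=1$. The weight $\gamma$ is $L$-dominant, so a power of $z$ lies in $A$ by Lemma~\ref{moment}. Hence $z\in A$, and the given vector is proportional to $dz$.

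The weight spaces of $W$ along a line parallel to $\alpha\in S$ form a module over $(\mathrm{SL}_2)_{n_\alpha}T$. This module is semisimple. Indeed, if all composition factors have dimension one, then $(\mathrm{SL}_2)_{n_\alpha}$ acts trivially, since it has no non-trivial solvable quotient. In the only other reducible case, $n_\alpha=\infty$ and the factors have dimensions $1$ and $2$; they are separated by $-1\in\mathrm{SL}_2$. So a weight vector not fixed by $U_{\alpha,n_\alpha}$ lies in the $H$-module generated by a vector of higher weight. The first assertion follows by descending induction on the weight.

Suppose that the weights of all linear $z$ are divisible by $p$ on $G^i$. By semisimplicity, $f_\alpha\,dz=0$ for all simple roots $\alpha$ of $G^i$, so $\fg^i$ kills every $dz$. The $\fg^i$-invariants form an $H$-submodule. Hence $\fg^i$ kills $W$, which is impossible in a terminal triple.

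If $G^i$ had type $E_8$, then (F4) would give at least $240$ weights in one coset of the span of its roots. Lemma~\ref{count} allows at most $129$.
\end{proof}

\begin{lemma}\label{key}
Let $\varphi$ be a bounded semi-invariant of weight $-\tau$, where $\tau$ is a non-negative combination of roots in $S\setminus S_L$. Then $v_Y(\varphi)=0$.
\end{lemma}

\begin{proof}
Otherwise (F2) gives $\sigma\in\Sigma$ with $v_Y(\sigma)<0$ and $\supp\sigma\cap S_L=\varnothing$. Choose a factor $G^i$ whose simple roots meet $\supp\sigma$, and a linear $z$ as in Lemma~\ref{gener}. The weight $\gamma$ of $z$ is congruent modulo $p$ on $G^i$ to a restricted weight $\delta\neq0$.

The Weyl group orbit of $\delta$ spans the same space as the roots of $G^i$ and has sum zero. So it contains a weight $\delta'$ with $(\delta',\sigma)<0$. Since $-\sigma$ is $L$-dominant, we may take $\delta'$ to be $L$-dominant. Put $\tau'=\delta-\delta'$. Then $(\tau',\sigma)>0$, and $\gamma-\tau'$ is $L$-dominant because $\gamma-\delta$ is.

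By (F4), there is $\xi\in\Dist(G^i_1)$ of weight $-\tau'$ with $d(\xi z)\neq0$. Apply Lemma~\ref{moment} to $\xi z$ and divide the result by $z^m$. By \eqref{val}, we obtain a bounded semi-invariant of weight $-m\tau'$ and of order zero along $Y$. So $\tau'$ is a non-negative combination of spherical roots on which $v_Y$ vanishes. These differ from $\sigma$, and (F2) gives $(\tau',\sigma)\leq0$, a contradiction.
\end{proof}

We now lift coordinates from $N$ to $X_0$, first along $Y$ and then in the normal direction.

\begin{proposition}\label{base}
\begin{enumerate}
\item Let $D\subseteq X\setminus X_0$ be a prime divisor with $\langle\lambda_D,\alpha^\vee\rangle>0$. Then $\alpha\notin S_L$ and $\lambda_D=dp^{n_\alpha}\omega_\alpha$ with $d\in\{1,2\}$. Such a divisor exists for every $\alpha\notin S_L$.
\item Some $B$-invariant subalgebra $A'\subseteq A$ restricts isomorphically onto $\BK[Y_0]$, which is a polynomial algebra.
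\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group $L$ preserves $D$, so $\alpha\notin S_L$. Conversely, for $\alpha\notin S_L$ a suitable $D$ occurs in the divisor of $s$.

Put $q=p^{n_\alpha}$. The formula $\bar x(uy)=-a_\alpha(u)^q$ defines an $(\alpha,q)$-coordinate on $Y_0$. By Lemma~\ref{color}, $x=x_{D,\alpha}\in A$ is an $(\alpha,q')$-coordinate for some $q'$. Restricting to $Y_0$, we see that $q'\geq q$ and $x|_{Y_0}=\bar x^{q'/q}$.

Suppose that $q'>q$. Proposition~\ref{divisor}(3) gives a bounded $(\alpha,q)$-coordinate $x'\in\BK(X)$. Since $x$ has a simple pole, it is not a $p$th power. So $\varphi=x-x'^{\,q'/q}$ is a bounded semi-invariant of weight $-q'\alpha$. By Lemma~\ref{key}, its restriction to $\BP(N)$ is non-zero. This restriction is a power of the semi-invariant $\bar x-x'|_{\BP(N)}$ of weight $-q\alpha$. Hence $-q\alpha\in M$ by Proposition~\ref{divisor}(1). Then $\varphi$ is a $p$th power, and so is $x$. This contradiction shows that $q'=q$.

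Let $\alpha'\in S\setminus S_L$ differ from $\alpha$. The span of $1$ and all $f_{\alpha'}^{(i)}x$ is a $B$-submodule of $A$ consisting of bounded functions. By Lemma~\ref{key}, its intersection with $I$ contains no semi-invariant, so this intersection is zero. The function $\bar x$ is pulled back from the big cell of the flag variety with exponent $n_\alpha$ at $\alpha$ and $\infty$ elsewhere. That cell is $U_{-\alpha'}$-invariant, so $f_{\alpha'}^{(i)}\bar x=0$ for large $i$. The same then holds for $x$, and $u_{-\alpha'}(t)x\in A$ for all $t$. Thus all divisors $u_{-\alpha'}(t)D$ miss $X_0$, so they equal $D$. Hence $\langle\lambda_D,\alpha'^\vee\rangle=0$.

(2) We adapt the moment map construction used for the Local Structure Theorem; see \cite[Section~3]{AZ}. For each $\alpha\notin S_L$, fix a section $s_\alpha=s_D$ as in (1), of weight $d_\alpha p^{n_\alpha}\omega_\alpha$. It is fixed by $G'_{n_\alpha}$, by Lemma~\ref{color} and (F3). For finite $n$, let $\mathfrak p_n\subseteq\Lie(G'/G'_n)$ be the standard parabolic subalgebra whose Levi part corresponds to $\{\alpha\mid n_\alpha\geq n\}$. For general $c_\alpha\in\BK$, consider the $B$-equivariant map
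$$\mu_n\colon\mathfrak p_n\to A,\qquad\xi\mapsto\sum_{n_\alpha=n}c_\alpha\,\xi s_\alpha/s_\alpha.$$
Modulo constants, its image is spanned by the images $\eta_\beta$ of the negative root vectors with $n_\beta=n$. The function $\eta_\beta$ has weight $-p^n\beta$, and
$$u_\beta(t)\cdot\eta_\beta=\eta_\beta+t^{p^n}\sum_{n_\alpha=n}c_\alpha d_\alpha\langle\omega_\alpha,\beta^\vee\rangle.$$
The integers $\langle\omega_\alpha,\beta^\vee\rangle$ in this sum are not all zero. They are at most $4$, since there is no factor of type $E_8$. So the sum is non-zero, and $\eta_\beta$ is a coordinate on the curve $U_\beta y$.

The $\eta_\beta$ with $n_\beta<\infty$ thus have non-zero differentials on $T_yY$. They have distinct weights and their number is $\dim Y$, so these differentials form a basis. Since a cocharacter of $T$ contracts $Y_0$ to $y$, the $\eta_\beta$ freely generate $\BK[Y_0]$. We take $A'=\BK[\eta_\beta]$.
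\end{proof}

\begin{proposition}\label{normal}
For a linear semi-invariant $z$, the $B$-submodule $E_z=\Dist(Q)z\subset I$ is a simple $H$-module. The map $d\colon\bigoplus_zE_z\to W$ is an isomorphism, where $z$ runs over the linear semi-invariants up to scalars.
\end{proposition}

\begin{proof}
By Lemma~\ref{princ}, the divisor of $z$ on $X_0$ is a prime divisor $D$. So $z=\theta s_D$, where $\theta$ is a Laurent monomial in the $s_{D'}$ with $D'\subseteq X\setminus X_0$. By Proposition~\ref{base}(1) and Lemma~\ref{color}, $Q$ preserves the line $\BK\theta$. Let $\gamma$ be the weight of $z$, and let $j_\alpha$ be the exponents of the stabilizer of $\BK s_D$. Call $\alpha$ \emph{active} if $j_\alpha<n_\alpha$. For active $\alpha$, let $\Lambda(\alpha)$ be the connected component of $\alpha$ in the subdiagram $\{\alpha'\in S\mid n_{\alpha'}>j_\alpha\}$.

\emph{Step 1. If $\alpha$ is active and $\alpha'\in\Lambda(\alpha)$, then $j_{\alpha'}\in\{j_\alpha,\infty\}$.} Take a counterexample with $j=j_\alpha$ minimal. All exponents on $\Lambda(\alpha)$ are at least $j$, since a root with a smaller exponent would be active and would give a smaller counterexample. Thus $j<j'<\infty$ for $j'=j_{\alpha'}$.

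We construct $z'\in I$ of weight $\gamma-p^{j'}\alpha'$ that is fixed by $U_{j+1}$ and has $dz'\neq0$. If $\alpha'$ is active, take $z'=zx_{D,\alpha'}$. It is a multiple of $f_{\alpha'}^{(p^{j'})}z$, and $e_{\alpha'}^{(p^{j'})}\in\Dist(H)$ maps it to $z$. If $\alpha'$ is not active, then $j'\geq n_{\alpha'}$, and Proposition~\ref{base}(1) gives a bounded $(\alpha',p^{j'})$-coordinate $x\in A$. The difference $x_{D,\alpha'}-x$ is a bounded semi-invariant with a simple pole along $D$. By Lemma~\ref{key}, $z'=z(x_{D,\alpha'}-x)$ is a linear semi-invariant.

Let $F$ be the simple subgroup with diagram $\Lambda(\alpha)$, so that $F_{j+1}\subseteq H$. On $F$, the weights of $z$ and $z'$ are both congruent to $p^j\delta$ modulo $p^{j+1}$, for one restricted weight $\delta\neq0$. The module $V(\delta)$ has two weights that differ by $\alpha'$. Applying (F4) to $dz$ and $dz'$, we find four distinct weights of $W$ of the form
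$$\nu,\qquad\nu-p^j\alpha',\qquad\nu-p^{j'}\alpha',\qquad\nu-(p^j+p^{j'})\alpha'.$$
This contradicts Lemma~\ref{count}.

\emph{Step 2. Passing to a Levi subgroup.} By Step 1, distinct diagrams $\Lambda(\alpha)$ are disjoint and non-adjacent, and each determines its number $j=j_\alpha$. Let $L'$ be the Levi subgroup defined by their union. Let $H'\subseteq H$ be the product of $T$ and the corresponding groups $F_{j+1}$, and put $E=\langle L's_D\rangle$. This is a $B$-module. It is also a highest weight module over the product of the groups $F/F_j$, with restricted highest weight by Lemma~\ref{color}. By (F4), its simple quotient $\overline E$ has the same set of weights as $E$ and is simple under $H'$.

If $\beta>0$ is not a root of $L'$, then $n_\beta\leq j_\alpha$ for all $\alpha\in\supp\beta$. So $U_{-\beta,n_\beta}$ fixes $s_D$ by (F3). Therefore $E_z=\Dist(H^-)z\subseteq\theta E$.

\emph{Step 3. We have $E=\overline E$.} Otherwise the kernel of $E\to\overline E$ contains a semi-invariant $\sigma$. The function $\theta\sigma\in A$ has an $L$-dominant weight $\nu\neq\gamma$. The $H'$-submodule of $W$ generated by $dz$ has $\BK\theta\otimes\overline E$ as a quotient. So $\nu$ is a weight of $W$, and the line $W_\nu$ is not fixed by $H'\cap U$, by (F4). Lemma~\ref{moment} gives a semi-invariant of weight $m\nu$ and order $m$ along $Y$. It is proportional to $(\theta\sigma)^m$, so $\theta\sigma$ is linear. Then $d(\theta\sigma)$ spans $W_\nu$ and is fixed by $H^+$, a contradiction.

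Thus $E_z=\theta E$ is simple, and $d$ is injective on it. The images of the $E_z$ are simple $H$-submodules with distinct highest weights, so their sum is direct. It equals $W$ by Lemma~\ref{gener}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chart}]
We use induction on the semisimple rank of $G$. By Lemma~\ref{neron}, we may assume that $Y$ is projective. Operations (R1) and (R2) do not change $X_0$. In (R3) for a root $\alpha$, we have $X_0\simeq R_\alpha\times Z_0$, and the invariant divisors come from $Z_0$. So we may assume that the triple is terminal. If $Y=X$, then $X$ is a point, so let $Y\neq X$.

Put $N_0=N|_{Y_0}$. By Propositions~\ref{base} and~\ref{normal}, taking initial forms identifies $A'\otimes\operatorname{Sym}(\bigoplus E_z)$ with $\BK[N_0]$. We obtain a $B$-equivariant morphism $\pi\colon X_0\to N_0$ that is the identity on $Y_0$ and is \'etale at $y$. It is \'etale everywhere by Lemma~\ref{princ}.

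It follows that $L$ has an open orbit in $N_y$, so $0$ is the only closed $L$-orbit there. The set $N_y\setminus\pi(X_0)$ is closed and $(B\cap L)$-invariant, so the union of its $L$-translates is closed. This union misses $0$ and is therefore empty. Hence $\pi$ is surjective.

Let $x,x'$ be points of the open $B$-orbit with the same image $n$. Every semi-invariant on $X$ is proportional to the pullback of its initial form, since they have the same weight. Semi-invariants separate the $U$-orbits in the open $B$-orbit. So $x'=ux$ for some $u$ in the stabilizer of $n$ in $U$. This stabilizer is connected by Proposition~\ref{divisor}(2) applied to $[n]\in\BP(N)$. It therefore acts trivially on the finite set $\pi^{-1}(n)$, and $x'=x$.

So $\pi$ is \'etale, birational and surjective, that is, an isomorphism. Thus $A$ is a polynomial algebra, and we can include all linear semi-invariants, up to scalars, among its variables. A smooth $B$-invariant prime divisor of $X_0$ contains $Y_0$, so its equation is a linear semi-invariant.
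\end{proof}

\section{$\BG_a$-actions on quasiaffine varieties}

Let $X$ be as in Theorem~\ref{main} and let $Y\subseteq X^{reg}$ be a $G$-orbit. The variety $X^{reg}$ is spherical, so $Y$ has a chart $X_0\simeq\BA^a\times\BG_m^r$ in it. The next argument is that of \cite[Proposition~4]{Sh} and \cite[Section~2]{AZ}, written without derivations.

\begin{proposition}\label{ext}
Every fiber of the projection $X_0\to\BG_m^r$ lies in one $\SAut(X)$-orbit.
\end{proposition}

\begin{proof}
Embed $X$ as an open invariant subset in an affine $G$-variety $\widehat X$. By Lemma~\ref{princ}, $X_0$ is the non-vanishing locus of a function $f$ on the normalization of $\widehat X$. Since $X_0\subseteq X^{reg}$, a power of $f$ lies in the conductor. So we may assume that $f\in\BK[\widehat X]$ and $X_0=\widehat X_f$.

The function $f$ is invertible on $X_0$, so it does not depend on the coordinates $x_i$ of $\BA^a$. Hence $x_i\mapsto x_i+tf^m$ is a $\BG_a$-action on $X_0$. For large $m$, it sends each of finitely many generators $g$ of $\BK[\widehat X]$ into $g+f\BK[\widehat X][t]$. So it extends to $\widehat X$ and fixes $\widehat X\setminus X_0$ pointwise. In particular, it preserves $X$. Together these actions are transitive on each fiber.
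\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}]
Invertible functions on $X_0$ are semi-invariants, so $B$ acts on the factor $\BG_m^r$ by translations. This action has a dense orbit and is therefore transitive. By Proposition~\ref{ext}, $X_0$ lies in one orbit of the group generated by $G$ and $\SAut(X)$. That orbit contains both $Y$ and the open $G$-orbit.
\end{proof}

\section{Flexibility}

The following proof is a version of Timashev's argument in \cite[Proposition~6]{Sh} that allows inseparable orbit maps.

\begin{proof}[Proof of Theorem~\ref{main}]
An invertible function on $X^{reg}$ is constant on $\BG_a$-orbits, so the condition is necessary. Conversely, suppose that $\BK[X^{reg}]^\times=\BK^\times$. The normal subgroup $\SAut(X)$ of $\Aut(X)$ contains the image of $G'$. By Theorem~\ref{trans}, $T$ permutes the $\SAut(X)$-orbits in $X^{reg}$ transitively.

For each of the finitely many $G$-orbits $Y\subseteq X^{reg}$, let $T_Y\subseteq T$ be the subgroup acting trivially on the torus factor of its chart. Let $T_*\subseteq T$ be the stabilizer of a $G'$-orbit in the open $G$-orbit. Each of these closed subgroups preserves one $\SAut(X)$-orbit in $X^{reg}$, and hence all of them. It suffices to show that they generate $T$.

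If they do not, some character $\chi\neq0$ is trivial on the points of all of them. Since $\chi$ is trivial on $T_*$, a positive multiple of it is the weight of a $G$-eigenfunction on the open orbit. Since it is trivial on $T_Y$, a positive multiple of it is the weight of an invertible function on the chart of $Y$. A common multiple gives a non-constant $G$-eigenfunction that is invertible on every chart. The translates of the charts cover $X^{reg}$, which is a contradiction.

Finally, $\BK[X^{reg}]=\BK[X]$ when $X$ is normal.
\end{proof}

We turn to characteristic $2$. Smooth affine surfaces in positive characteristic on which $\Aut(X)$ has both an open orbit and a fixed point go back to Gizatullin and Danilov \cite{GD}. Our threefold has an invariant divisor, which is detected by a logarithmic differential form.

\begin{proof}[Proof of Theorem~\ref{two}]
Let $p=2$ and
$$X=\{b^2=t+t^2ac\}\subset\BA^4.$$
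The derivative of the equation with respect to $t$ is $1$. So $X$ is smooth and $da,db,dc$ trivialize its cotangent bundle. The formulas
$$a=\xi^2,\qquad c=\eta^2,\qquad t=\tau^2,\qquad b=\tau+\tau^2\xi\eta$$
define a bijective morphism $\BA^3\to X$ and embed $\BK[X]$ in $\BK[\xi,\eta,\tau]$. In particular, $\BK[X]^\times=\BK^\times$.

Let $\mathrm{SL}_2$ act linearly on $\xi,\eta$, and let $\BG_m$ act on $\xi,\eta,\tau$ with weights $-1,-1,2$. The functions $a,b,c,t$ are homogeneous, and $\mathrm{SL}_2$ changes $\xi\eta$ by linear combinations of $a$ and $c$. So $G=\mathrm{SL}_2\times\BG_m$ acts on $X$. Since $\BA^3$ is spherical under $G$, so is $X$.

The plane $D=\{t=b=0\}$ satisfies $\operatorname{div}(t)=2D$. The functions $a,b/t,c$ identify $X\setminus D$ with an open subset of $\BA^3$, so $D$ generates the class group. Since $dt=t^2d(ac)\neq0$, the function $t$ is not a square. Hence $\operatorname{Cl}(X)\simeq\BZ/2\BZ$.

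Every automorphism $g$ of $X$ thus fixes the class of $D$, and $g^*t=th^2$ for some $h\in\BK(X)^\times$. It follows that $g$ preserves the form
$$dt/t=t\,(a\,dc+c\,da).$$
The zero set of this form is the union of $D$ and the curve $\{a=c=0\}$. Therefore $gD=D$.
\end{proof}

The next example explains our choice of the definition of flexibility.

\begin{example}\label{tangent}
Let $p\geq5$ and let $X$ be the toric surface with $\BK[X]=\BK[x^p,x^{p-1}y,\dots,y^p]$. It is flexible by Theorem~\ref{main}. Put $g=x^p$ and $h=y^p$. In $\BK(X)$, the function $h/g$ is a $p$th power and $g$ is not. So $dg/g=dh/h$ is a non-zero regular form on $X^{reg}$. A logarithmic differential that is regular on $\BA^1$ vanishes. Hence this form kills the tangent vectors to all $\BG_a$-orbits in $X^{reg}$, and these vectors do not span the tangent space at a general point.
\end{example}

The assumption $p\neq3$ enters in the proofs of Propositions~\ref{divisor}(3) and~\ref{base}(2), and in (F3) and (F4) for groups of type $G_2$.

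\begin{question}
Do Theorems~\ref{main} and~\ref{chart} hold in characteristic $3$?
\end{question}

\end{document}
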